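# Generalized Gaussian Multiterminal Source Coding: A Short Proof for the Symmetric Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $\ell$ Gaussian sources with common correlation coefficient $\rho$ are compressed by $\binom{\ell}{m}$ encoders, one for each size-$m$ subset of the sources, under a mean squared error constraint. Chen, Xie, Chang, Wang, and Wang proved that, for $m\ge2$, this system matches a centralized one at every distortion if $\rho\le0$, and up to an explicit threshold if $\rho>0$. They also bounded its rate asymptotically as $\ell\to\infty$. We give a short proof of all three results, with the same threshold, constants, and error terms. A single matrix identity reduces the first two to one linear inequality, and the third to one scalar equation.

## I. Introduction

In multiterminal source coding, separate encoders describe correlated sources to a common decoder. Slepian and Wolf [1] settled the lossless problem, and Berger [2] and Tung [3] gave the standard achievability bound for the lossy one. This bound yields the optimal sum rate for equicorrelated Gaussian sources when each encoder sees one source [4], [5].

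Chen, Etezadi, and Khisti [6] let the observations of the encoders overlap, and related the high-resolution performance to the graphical model of the sources. Chen, Xie, Chang, Wang, and Wang [7] then treated the symmetric case and obtained Theorems 1–3 below. Their proof selects a test channel for each sign of $\rho$, determines the two optimal estimators and their error covariances, and adds a second layer of test channels for small distortions. For the asymptotics, it expands four coefficients built from binomial numbers and carries them through a quadratic formula. They close by asking for a more conceptual proof of the first two theorems.

In this work we start from the desired error covariance matrix $D$ and read the test channels off $D^{-1}-\Sigma^{-1}$, where $\Sigma$ is the source covariance matrix. One construction then serves both signs of $\rho$ and all distortions, and no estimator has to be computed. For the asymptotics we use a slightly suboptimal choice of parameters, which simplifies the equations and costs nothing at the stated precision. The only coding theorems we quote are three earlier ones on which [7] also relies (Propositions 1–3).

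The ingredients have precedents. Noisy sums and noisy zero-sum combinations are the test channels of [7]. Additivity of precision matrices is standard; it is used in [4] and in the second layer of [7]. Pairwise test channels matched to the precision matrix appear in [8], [9], following the viewpoint of [6]. Sums of outer products of sparse vectors are the matrices of bounded *factor width* of Boman *et al.* [10], and the permutation-invariant ones are studied in [11], so we claim no novelty for the matrix identity itself. Our contribution is the resulting short derivation of the three theorems.

Section II defines the problem and states the theorems. Sections III, IV, and V prove them, Section VI gives numerical examples, and Section VII concludes.

*Notation:* We write $e_i$ for the $i$-th standard basis vector of $\mathbb R^\ell$, $\mathbf 1_{\mathcal S}$ for the indicator vector of a set $\mathcal S$, and $\mathbf 1$ for the all-ones vector. The error covariance matrix of $\mathbb E[X|V]$ is $\mathrm{cov}(X|V)$. We put $z^+\triangleq\max\{z,0\}$. Logarithms are natural. Comparisons with [7] refer to its arXiv version.

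## II. Problem Definition and Main Results

Let $\ell\ge2$ and $\rho\in(-\frac1{\ell-1},1)$. Let $X=(X_1,\dots,X_\ell)^T$ be a zero-mean Gaussian vector with unit variances and all pairwise correlations equal to $\rho$. In terms of the complementary orthogonal projections $P\triangleq\frac1\ell\mathbf 1\mathbf 1^T$ and $Q\triangleq I-P$, its covariance matrix is
$$
\Sigma=aQ+bP,\qquad a\triangleq1-\rho,\qquad b\triangleq a+\ell\rho .
$$
Let $X^n$ consist of $n$ independent copies of $X$. For $1\le m\le\ell$, let $\mathcal I$ be the family of size-$m$ subsets of $\{1,\dots,\ell\}$.

**Definition 1.** An $(\ell,m)$ code of length $n$ has one encoder for each $\mathcal S\in\mathcal I$, which maps $(X_i^n,i\in\mathcal S)$ into a finite set $\mathcal C_{\mathcal S}$, and a decoder, which maps all the messages to an estimate $\hat X^n$. For $d\in(0,1)$, the rate-distortion function $r^{(\ell,m)}(d)$ is the least $r$ such that, for every $\eta>0$, some code satisfies
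$$
\frac1n\sum_{\mathcal S\in\mathcal I}\log|\mathcal C_{\mathcal S}|\le r+\eta,\qquad \frac1{\ell n}\mathbb E\|X^n-\hat X^n\|^2\le d+\eta .
$$

**Remark 1.** An encoder that sees all the sources can produce all the messages, so $r^{(\ell,m)}(d)\ge r^{(\ell,\ell)}(d)$. Time-sharing over cyclic shifts of the sources shows that constraining each source separately to distortion $d$ gives the same function.

We use the following coordinates throughout. For $x,y\ge0$, the matrix
$$
D(x,y)\triangleq(\Sigma^{-1}+xQ+yP)^{-1}=\frac{a}{1+ax}\,Q+\frac{b}{1+by}\,P
$$
has associated distortion and rate
$$
\Delta(x,y)\triangleq\frac1\ell\,\mathrm{tr}\,D(x,y)=\frac1\ell\left(\frac{(\ell-1)a}{1+ax}+\frac{b}{1+by}\right),
$$
$$
R(x,y)\triangleq\frac12\log\frac{\det\Sigma}{\det D(x,y)}=\frac{\ell-1}2\log(1+ax)+\frac12\log(1+by).
$$

The two extreme cases are known. For $m=\ell$, reverse water-filling [12, Thm. 13.3.3] reads as follows.

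**Proposition 1.** Given $d\in(0,1)$, choose $w>0$ with $(\ell-1)\min\{w,a\}+\min\{w,b\}=\ell d$, and set
$$
x=\Big(\frac1w-\frac1a\Big)^+,\qquad y=\Big(\frac1w-\frac1b\Big)^+. \tag{1}
$$
Then $\Delta(x,y)=d$ and $r^{(\ell,\ell)}(d)=R(x,y)$.

For $m=1$, Wagner, Tavildar, and Viswanath [4] (see also [5]) showed that the Berger–Tung scheme with independent Gaussian noises of a common variance $1/x$ is optimal. We need this only for the case $m=1$ of the last sentence of Theorem 3.

**Proposition 2.** For $\rho\in(0,1)$ and $x>0$, we have $r^{(\ell,1)}(\Delta(x,x))=R(x,x)$.

We now state the three theorems of [7].

**Theorem 1.** If $\rho\le0$ and $2\le m\le\ell$, then $r^{(\ell,m)}(d)=r^{(\ell,\ell)}(d)$ for all $d\in(0,1)$.

*Proof:* See Section III.

**Theorem 2.** If $\rho>0$ and $1\le m\le\ell$, then $r^{(\ell,m)}(d)=r^{(\ell,\ell)}(d)$ for all $d\in(0,d_c^{(\ell,m)}]$, where
$$
d_c^{(\ell,m)}\triangleq1-\frac{(\ell-1)\rho(1+(m-1)\rho)}{(\ell-1)m\rho+(m-1)(1-\rho)} .
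$$

*Proof:* See Section IV.

In the third theorem, $\rho$, $m$, and $d$ are fixed and $\ell\to\infty$. Implied constants may depend on the fixed parameters. Recalling that $a=1-\rho$, put $d_c^{(m)}\triangleq(1-\frac1m)a$ and
$$
\begin{aligned}
r_1&\triangleq\frac\ell2\log\frac ad+\frac12\log\frac{\ell\rho}a,\\
r_2&\triangleq\frac\ell2\log\frac ad+\frac12\log\frac{\ell m\rho(a-d)}{a^2}+\frac{d-(m-1)(a-d)}{2m(a-d)},\\
r_3&\triangleq\frac12\sqrt{\frac\ell m}+\frac12\log\frac{\sqrt{\ell m}\,\rho}a-\frac{1+(m-1)\rho}{4m\rho},\\
r_4&\triangleq\frac12\log\frac\rho{d-a}+\frac{a(1-d)}{2m\rho(d-a)} .
\end{aligned}
$$

**Theorem 3.** If $\rho>0$ and $m\ge1$, then
$$
r^{(\ell,m)}(d)\le
\begin{cases}
r_1+O(1/\ell),& 0<d\le d_c^{(m)},\\
r_2+O(1/\ell),& d_c^{(m)}<d<a,\\
r_3+O(1/\sqrt\ell),& d=a,\\
r_4+O(1/\ell),& a<d<1.
\end{cases}
$$
Equality holds, with error terms of the same order, if $m=1$ or $d\le d_c^{(m)}$.

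*Proof:* See Section V.

**Remark 2.** For $\rho>0$, Proposition 1 gives $r^{(\ell,\ell)}(d)=r_1+O(1/\ell)$ if $d<a$, and $r^{(\ell,\ell)}(d)=\frac12\log\frac{\rho}{d-a}+O(1/\ell)$ if $d>a$. Hence the gap $r^{(\ell,m)}(d)-r^{(\ell,\ell)}(d)$ stays bounded as $\ell\to\infty$ for every $d\ne1-\rho$.

## III. Proof of Theorem 1

We use the Berger–Tung sum-rate bound [2], [3] in its Gaussian form.

**Proposition 3.** Let the vectors $V_{\mathcal S}$, $\mathcal S\in\mathcal I$, be jointly Gaussian with $X$ and conditionally independent given $X$. Suppose that the conditional law of $V_{\mathcal S}$ given $X$ depends only on $(X_i,i\in\mathcal S)$. If $D=\mathrm{cov}(X|V_{\mathcal S},\mathcal S\in\mathcal I)$ is nonsingular, then
$$
r^{(\ell,m)}\Big(\frac1\ell\,\mathrm{tr}\,D\Big)\le\frac12\log\frac{\det\Sigma}{\det D}.
$$

The next proposition supplies the achievability part of all three theorems. Define
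$$
\kappa\triangleq\frac{\ell-m}{m(\ell-1)} .
$$
Note that $0\le\kappa\le\frac1m$, and that $\kappa=1$ when $m=1$.

**Proposition 4.** Let $y\ge0$ and $x\ge\kappa y$, with $x=y$ if $m=1$. Then $r^{(\ell,m)}(\Delta(x,y))\le R(x,y)$.

*Proof:* The average of $\mathbf 1_{\mathcal S}\mathbf 1_{\mathcal S}^T$ over $\mathcal S\in\mathcal I$ is invariant under permutations of the coordinates, so it has the form $\alpha Q+\beta P$. The sum of its entries is $\ell\beta=m^2$, and its trace is $(\ell-1)\alpha+\beta=m$. It therefore equals $\frac{m^2}\ell(\kappa Q+P)$. Since also $\sum_{i<j}(e_i-e_j)(e_i-e_j)^T=\ell Q$, we obtain
$$
xQ+yP=\frac{\ell y}{m^2|\mathcal I|}\sum_{\mathcal S\in\mathcal I}\mathbf 1_{\mathcal S}\mathbf 1_{\mathcal S}^T+\frac{x-\kappa y}{\ell}\sum_{i<j}(e_i-e_j)(e_i-e_j)^T. \tag{2}
$$
Both coefficients are nonnegative, and the second vanishes if $m=1$. Thus $xQ+yP=\sum_kh_kh_k^T$ for finitely many vectors $h_k$, each with at most $m$ nonzero entries.

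Let $U_k\triangleq h_k^TX+N_k$, where the $N_k$ are standard Gaussian variables, independent of one another and of $X$. Assign each $U_k$ to one set $\mathcal S\in\mathcal I$ containing the support of $h_k$, and let $V_{\mathcal S}$ list the variables assigned to $\mathcal S$. These vectors satisfy the hypotheses of Proposition 3. By Bayes' rule, the conditional density of $X$ at $z$, given all the $U_k$, is proportional to
$$
\exp\Big(-\frac12z^T\Sigma^{-1}z-\frac12\sum_k(U_k-h_k^Tz)^2\Big).
$$
The conditional covariance matrix is therefore $(\Sigma^{-1}+\sum_kh_kh_k^T)^{-1}=D(x,y)$, and Proposition 3 gives the claim. ∎

Now let $\rho\le0$ and $m\ge2$. Then $b\le a$, so the water-filling pair (1) satisfies $x\ge y\ge\kappa y$. Propositions 4 and 1 give $r^{(\ell,m)}(d)\le r^{(\ell,\ell)}(d)$, and Remark 1 gives the reverse inequality. This proves Theorem 1. ∎

**Remark 3.** The condition $x\ge\kappa y$ is also necessary for a decomposition $xQ+yP=\sum_kh_kh_k^T$ with supports of size at most $m$. Indeed, summing the Cauchy–Schwarz inequalities $(\mathbf 1^Th_k)^2\le m\|h_k\|^2$ gives $\ell y\le m((\ell-1)x+y)$, which is this condition. The proofs do not use this fact.

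## IV. Proof of Theorem 2

Since $d_c^{(\ell,1)}=0$, we may assume $m\ge2$, so that $\kappa<1$. The threshold can be written as
$$
d_c^{(\ell,m)}=\frac{(m-1)ab}{(m-1)a+m(\ell-1)\rho}=\frac{(1-\kappa)ab}{b-\kappa a}. \tag{3}
$$
The first equality puts the definition over a common denominator. The second uses $1-\kappa=\frac{\ell(m-1)}{m(\ell-1)}$ and $b-\kappa a=(1-\kappa)a+\ell\rho$. As $b>a$, it follows that
$$
(1-\kappa)a\le d_c^{(\ell,m)}\le a. \tag{4}
$$

For $d\le d_c^{(\ell,m)}$, the water level in Proposition 1 is thus $w=d$, and the pair (1) satisfies
$$
x-\kappa y=\frac{1-\kappa}d-\frac{b-\kappa a}{ab}=(1-\kappa)\left(\frac1d-\frac1{d_c^{(\ell,m)}}\right)\ge0 .
$$
Propositions 4 and 1, together with Remark 1, prove Theorem 2. ∎

## V. Proof of Theorem 3

Put
$$
\varepsilon\triangleq\frac ab=\frac a{\ell\rho}+O(\ell^{-2}).
$$
If $0<d\le d_c^{(m)}$, then $d\le(1-\kappa)a\le d_c^{(\ell,m)}$ by (4). Theorem 2 and Proposition 1 give
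$$
r^{(\ell,m)}(d)=\frac\ell2\log\frac ad+\frac12\log\frac1\varepsilon=r_1+O(1/\ell).
$$

For the other distortions, take $(x,y)=(t/a,\,mt/a)$ with $t>0$. Proposition 4 applies to this pair, because $\kappa\le1/m$ and $x=y$ when $m=1$. The condition $\Delta(x,y)=d$ reads
$$
\frac{\ell-1}{1+t}+\frac1{mt+\varepsilon}=\frac{\ell d}a. \tag{5}
$$
The left side decreases from $\ell/a$ to $0$ as $t$ runs from $0$ to $\infty$, so (5) has a unique positive solution. For this $t$,
$$
r^{(\ell,m)}(d)\le R\triangleq\frac{\ell-1}2\log(1+t)+\frac12\log\frac{mt+\varepsilon}\varepsilon, \tag{6}
$$
with equality when $m=1$ by Proposition 2. It remains to expand $R$.

*Case $d<a$.* By (5), $1+t\ge\frac{(\ell-1)a}{\ell d}$, so $t$ is bounded away from zero for large $\ell$. The second term of (5) is then $O(1)$, which gives $t=\frac{a-d}d+O(1/\ell)$. With $s\triangleq\frac a{m(a-d)}$, that term is therefore
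$$
\frac1{mt+\varepsilon}=\frac{sd}a+O(1/\ell).
$$
Substituting this back into (5) yields
$$
\frac1{1+t}=\frac da\left(1-\frac{s-1}{\ell-1}+O(\ell^{-2})\right).
$$
Inserting the last two displays into (6), we get
$$
R=\frac{\ell-1}2\log\frac ad+\frac{s-1}2+\frac12\log\frac{\ell\rho}{sd}+O(1/\ell)=r_2+O(1/\ell).
$$

*Case $d=a$.* Here (5) becomes $(1+\ell t)(mt+\varepsilon)=1+t$, that is,
$$
\ell mt^2+ct=1-\varepsilon,\qquad c\triangleq m-1+\ell\varepsilon=m-1+\frac a\rho+O(1/\ell).
$$
The positive root is $t=\frac1{\sqrt{\ell m}}-\frac c{2\ell m}+O(\ell^{-3/2})$. Using $\log(1+t)=t-t^2/2+O(t^3)$, we find
$$
(\ell-1)\log(1+t)=\sqrt{\frac\ell m}-\frac{c+1}{2m}+O(\ell^{-1/2}),\qquad
\frac{mt+\varepsilon}\varepsilon=\frac{\sqrt{\ell m}\,\rho}a\big(1+O(\ell^{-1/2})\big).
$$
Since $c+1=\frac{1+(m-1)\rho}\rho+O(1/\ell)$, (6) gives $R=r_3+O(\ell^{-1/2})$.

*Case $d>a$.* The first term of (5) is less than $\ell$, so the second exceeds $\ell(d-a)/a$, and $t=O(1/\ell)$. The first term is then $\ell+O(1)$, whence
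$$
mt+\varepsilon=\frac a{\ell(d-a)}+O(\ell^{-2}).
$$
Consequently,
$$
\frac{mt+\varepsilon}\varepsilon=\frac\rho{d-a}+O(1/\ell),\qquad
\ell t=\frac am\Big(\frac1{d-a}-\frac1\rho\Big)+O(1/\ell).
$$
Since $(\ell-1)\log(1+t)=\ell t+O(1/\ell)$ and $\rho-(d-a)=1-d$, (6) gives $R=r_4+O(1/\ell)$. This proves Theorem 3. ∎

**Remark 4.** For $1<m<\ell$ and $d>d_c^{(\ell,m)}$, the finite-$\ell$ upper bound of [7] uses noisy sums only, so it is Proposition 4 on the ray $x=\kappa y$. We used the nearby ray $x=y/m$, whose slope does not depend on $\ell$.

## VI. Numerical Results

Identity (2) gives the test channels explicitly. Take $(\ell,m)=(3,2)$, so that $\kappa=1/4$.

For $\rho=-1/4$ and $d=5/6$, water-filling gives $(x,y)=(1/5,0)$. Only the second sum in (2) is present, and encoder $\{i,j\}$ describes $X_i-X_j$ through noise of variance $15$.

For $\rho=3/5$, formula (3) gives $d_c^{(3,2)}=11/35$, at which $(x,y)=(15/22,30/11)$. Only the first sum is present, and encoder $\{i,j\}$ describes $X_i+X_j$ through noise of variance $22/15$. Both variances agree with the formulas in [7].

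To illustrate the critical case, take $(\ell,m)=(200,2)$ and $\rho=d=1/2$. Then (5) gives $t\approx0.0474$, and (6) gives $R\approx6.11$, while $r_3\approx6.12$.

## VII. Conclusion

The three theorems of [7] follow from one fact: an error covariance matrix is attainable in the Berger–Tung scheme whenever its inverse exceeds $\Sigma^{-1}$ by a sum of rank-one terms, each supported on the sources of a single encoder. In the symmetric case with $m\ge2$, this amounts to $x\ge\kappa y\ge0$. The water-filling solution always meets this condition when $\rho\le0$, and meets it up to $d_c^{(\ell,m)}$ when $\rho>0$. Our argument gives no new converse, and it does not address the conjecture of [7] that their upper bound remains tight beyond this threshold.
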